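\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed,fullpage,hyperref}
\newcommand{\tp}{\tau_+}
\newcommand{\tm}{\tau_-}
\newcommand{\tz}{\tau_0}
\newcommand{\tb}{\mathsf{t}}
\newcommand{\uL}{\underline{L}}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\eg}{\varepsilon_g}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\title{A Short Proof of Global Stability for Charged Scalar Fields\\ in an Asymptotically Flat Metric}
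\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kauffman's theorem on global existence and peeling for small solutions of the massless Maxwell-Klein-Gordon system, on a spacetime whose outgoing light cones approach those of Schwarzschild. One energy estimate controls both fields. Its multiplier is a weighted sum of the time translation and the Morawetz field of Minkowski space. The metric terms produced by commutation are handled by a pointwise inequality which comes from Cartan's formula. We commute three vector fields instead of eleven, and need neither $L^2$ bounds on the metric nor energies on light cones.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Maxwell-Klein-Gordon System}
Let $g$ be a Lorentzian metric on $[0,\infty)\times\mathbb R^3$. For a real one-form $A$ put $F=dA$ and $D=\nabla+iA$. We study the equations
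\begin{equation}\label{MKG}
D^\mu D_\mu\phi=0,\qquad \nabla^\nu F_{\mu\nu}=J_\mu,\qquad J=J[\phi]=\mathfrak I(\phi\,\overline{D\phi}),
\end{equation}
for $A$ and a complex function $\phi$.

In Minkowski space, global existence is due to Eardley and Moncrief \cite{EM}, and for finite energy data to Klainerman and Machedon \cite{KM}. Decay for small data with nonzero charge was outlined by Shu \cite{Shu}, and proved by Lindblad and Sterbenz \cite{LS} using fractional Morawetz estimates. Bieri, Miao and Shahshahani \cite{BMS} gave a simpler proof based on the double null foliation, and Yang and Yu \cite{YY} treated large data. Kauffman \cite{K} extended the result of \cite{LS} to metrics with the asymptotics that Lindblad \cite{L} found for Einstein's equations in harmonic coordinates. This was used in \cite{KL} for the coupled system. Our purpose is to reprove the main theorem of \cite{K}, for which we know of no other proof.

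\subsection{The Background Spacetime}
In coordinates $(t,y)$, with $\varrho=|y|$, the metric has the form
\[
g=g_0+h^1,\qquad g_0=-\big(1-\tfrac{M\chi}{\varrho}\big)dt^2+\big(1+\tfrac{M\chi}{\varrho}\big)dy^2,\qquad \chi=\chi\big(\tfrac{\varrho}{1+t}\big),
\]
where $\chi$ is smooth, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac34,\infty)$. Following \cite{L,K}, we work in the coordinates $(t,x)$ given by
\[
x=r\omega,\qquad \omega=y/\varrho,\qquad r=\varrho+M\chi\ln\varrho .
\]
Our $r$ and $x$ are the $r^*$ and $\widetilde x$ of \cite{K}. We set $m=-dt^2+dx^2$ and
\[
u=t-r,\qquad v=t+r,\qquad \tm=\la u\ra,\qquad \tp=\la v\ra,\qquad \tz=\tm/\tp .
\]
The null frame consists of $L=\partial_t+\partial_r$, $\uL=\partial_t-\partial_r$, and $m$-orthonormal vectors $e_1,e_2$ tangent to the spheres. A slash denotes the part tangent to the spheres. The letter $Z$ stands for any member of
\[
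\cZ=\{\partial_\mu,\quad \Omega_{ij}=x^i\partial_j-x^j\partial_i,\quad \Omega_{0i}=t\partial_i+x^i\partial_t,\quad S=t\partial_t+x^i\partial_i\}.
\]
Write $|h|_{L\cT}=|h(L,L)|+|h(L,e_1)|+|h(L,e_2)|$. Our only quantitative assumption on the metric is
\begin{equation}\label{hyp}
|M|\le\eg,\qquad |\Lie_Z^Ih^1|\le\eg\tp^{-1+\delta},\qquad |\Lie_Z^Ih^1|_{L\cT}\le\eg\tz^\gamma\tp^{-1+\delta},\qquad |I|\le4 .
\end{equation}

\subsection{The Main Theorem}
The null components of a two-form $G$ are
\[
\alpha_A=G(L,e_A),\qquad \ual_A=G(\uL,e_A),\qquad \rho=\tfrac12G(\uL,L),\qquad \sigma=\tfrac12G(e_1,e_2).
\]
The data at $t=0$ are $E_0=(F_{0i})$, $B_0=((\star_gF)_{0i})$, $\phi_0=\phi$ and $\dot\phi_0=D_t\phi$. They are measured in the norms
\[
\|f\|_{H^{j,a}}^2=\sum_{|I|\le j}\int_{\mathbb R^3}\la x\ra^{2(a+|I|)}|\partial_x^If|^2\,dx,
\]
with $D_x$ in place of $\partial_x$ for complex fields.

We adopt the usual conventions. The data satisfy the constraint equations, $\phi_0$ tends to zero at infinity, and $E_0=E_{0df}+d\varphi$ is the splitting into divergence-free and curl-free parts, with $d\varphi\in L^2$. The metric and data have enough local regularity for our computations to be classical. The regularity assumed in \cite{K} suffices, and it does not enter the constants.

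\begin{Theorem}\label{Main}
Let $\frac12<s<1$, $\frac12<\gamma<1$ and $0<\delta<\min(1-s,\gamma-\frac12,1-\gamma,1+\gamma-2s)$. There are $\varepsilon_0,\varepsilon_1>0$ with the following property. If \eqref{hyp} holds with $\eg<\varepsilon_1$, and
\begin{equation}\label{data}
\|E_{0df}\|_{H^{3,1}}+\|B_0\|_{H^{3,1}}+\|D\phi_0\|_{H^{3,1}}+\|\dot\phi_0\|_{H^{3,1}}<\varepsilon<\varepsilon_0,
\end{equation}
then the solution of \eqref{MKG} exists for all $t\ge0$, and
\begin{subequations}\label{peel}
\begin{align}
|\alpha|+|r^{-1}D_L(r\phi)|\mathbf 1_{\varrho>(t+2)/2}+|D_L\phi|\mathbf 1_{\varrho<(t+2)/2}&\les\varepsilon\tp^{-s-3/2},\label{pa}\\
|\ual|+|D_{\uL}\phi|&\les\varepsilon\tp^{-1}\tm^{-1/2-s},\label{pb}\\
|\sigma|&\les\varepsilon\tp^{-1-s}\tm^{-1/2},\label{pc}\\
|\slashed D\phi|&\les\varepsilon\tp^{-2}\tm^{1/2-s},\label{pd}\\
|\rho|&\les\varepsilon\big(\tp^{-1-s}\tm^{-1/2}\mathbf 1_{r<t}+\tp^{-2}\mathbf 1_{r\ge t}\big),\label{pe}\\
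|\phi|&\les\varepsilon\tp^{-1}\tm^{1/2-s}.\label{pf}
\end{align}
\end{subequations}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1.1]{K}, which reaches the same conclusions under stronger hypotheses. There $k\ge11$, the restriction on $\delta$ is imposed on $4\delta$, and \eqref{hyp} is assumed for $|I|\le k-6$. Weighted $L^2$ bounds on $h^1$ up to order $k$ are also assumed, and the data are small in $H^{k,s_0}$ with $1<s_0<\frac32$. By \eqref{symb} below, using the Levi-Civita connection of the initial slice in \eqref{data} gives equivalent norms. We do not address the energy bounds of order $k$ in \cite[Section 7]{K}, which serve the coupling to Einstein's equations.
\end{Remark}

Four things shorten the proof.
\begin{enumerate}
\item We replace the fractional Morawetz field by $W(u)(1+t)^{2s-2}K+c\,\tm^{2s}\partial_t$, where $K$ is the ordinary Morawetz field and $W$ is bounded. Differentiating the power of $t$ produces the whole conformal energy density with a good sign. This term absorbs the current and the long-range effect of the charge, so no exterior weights are needed.
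\item We write the metric as a small symmetric endomorphism $\Theta$ of one-forms and two-forms in Minkowski space. One computation then gives the energy estimate for both fields.
\item We measure forms by evaluating them on $\cZ$. These norms are stable under Lie derivatives, and Cartan's formula gives an inequality for divergences (Lemma \ref{lem:div}). It replaces the null frame expansion of the commuted deformation tensors.
\item We obtain the sharpest bounds by integrating along incoming rays after the bootstrap has closed. Three commutations then suffice, so the metric is always estimated pointwise.
\end{enumerate}

Several ingredients are borrowed. From \cite{LS,K} we take the subtraction of the charge, the use of $r\phi$, Hardy's inequality, and the $L^2_tL^\infty_x$ control of the best components. The view of $F$ and $D\phi$ as instances of one object is also stressed in \cite{LS}. The cancellation in Lemma \ref{lem:null} is Shu's \cite{Shu}, and a closed family of iterated commutators like that of Section \ref{sec:phi} appears in \cite{YY}. The factor $W$ is Alinhac's ghost weight \cite{A}. Our positive spacetime term plays the role of the one in the $r^p$ method of Dafermos and Rodnianski \cite{DR}.

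Section 2 sets up the norms and rewrites the equations. Sections 3 and 4 contain the $L^2$ and $L^\infty$ estimates. Section 5 proves the theorem from two commutator bounds, which are established in Sections 6 and 7. Section 8 records two elementary inequalities.

\section{Notation and Preliminary Identities}

\subsection{General Notation}
The bounds \eqref{peel} get stronger as $s$ grows, and the hypotheses still hold when $s$ is replaced by $\max(s,\frac34)$. So we assume
\begin{equation}\label{par}
\tfrac34\le s<1-\delta,\qquad 2s+\delta<1+\gamma,\qquad \tfrac12+\delta<\gamma<1-\delta,\qquad \delta<\tfrac14 .
\end{equation}
Implicit constants depend only on $s,\gamma,\delta$ and fixed cutoffs. We use the weights
\[
\tb=1+t,\qquad \lambda=\tb^{s-1},\qquad w=\tb^{-1}+\tm^{-5/4},\qquad \kappa=\tp^{-3/2}\tm^{-5/4},\qquad \vartheta=\tp^{-3/2}w^{1/2}.
\]
They satisfy
\begin{equation}\label{wts}
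\tb\les\tp\les\tb\tm,\qquad \tp^{s-1}\les\lambda,\qquad \tp^{-1+\delta}\tz^\gamma\tm^{-2}\le\kappa,\qquad \kappa+\tp^{-2}\les\vartheta .
\end{equation}
Also $\tz\approx1$ in any region $r\le c\,\tb$ with $c<1$. We write $\|\cdot\|_2$ for the norm of $L^2([0,T]\times\mathbb R^3)$, and $\Sigma_t=\{t\}\times\mathbb R^3$.

From now on indices, the Hodge star and $\dv=\partial^\mu\iota_\mu$ refer to $m$, where $\iota$ is contraction in the first slot. The product $m(\cdot,\cdot)$ of forms is bilinear, $\la\Psi,\Psi'\ra=\mathfrak R\,m(\Psi,\overline{\Psi'})$, and $|\Psi|$ is the Euclidean norm. On complex forms such as $D\phi$, the operators $d$, $\dv$ and $\Lie_Z$ are gauge covariant. On real forms such as $F$ and $J$ they are the ordinary ones. We abbreviate
\[
\phi_I=D_Z^I\phi,\qquad G_I=\Lie_Z^IG,\qquad \Phi_j=\sum_{|I|\le j}|\phi_I| .
\]

\subsection{Vector Fields and Norms}
We have
\begin{equation}\label{frame}
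vL=S+\omega^i\Omega_{0i},\quad u\uL=S-\omega^i\Omega_{0i},\quad r\slashed\partial_i=\omega^j\Omega_{ji},\quad t\slashed\partial_i=\Omega_{0i}-\omega_i\omega^j\Omega_{0j}.
\end{equation}
Hence the fields in $\cZ$ and the fields $\tp L,\ \tp e_1,\ \tp e_2,\ \tm\uL$ are combinations of each other with bounded coefficients. In particular $|Z\tau_\pm|\les\tau_\pm$. For a $p$-form $\eta$ let
\[
|\eta|_\cZ=\sum_{Z_1,\dots,Z_p\in\cZ}|\eta(Z_1,\dots,Z_p)| .
\]
This is equivalent to the norm of $\eta$ in the rescaled frame just listed.

Let $\cN$ be the space of multiples of $du$ if $p=1$, and of forms $du\wedge\theta$ with $\theta(L)=0$ if $p=2$. Let $|\Psi|_\cT$ be the distance from $\Psi$ to $\cN$. It is comparable to $|\Psi_L|+|\slashed\Psi|$ if $p=1$, and to $|\alpha|+|\rho|+|\sigma|$ if $p=2$. Since $m$ vanishes on $\cN\times\cN$,
\begin{equation}\label{null}
|m(\Psi,\Psi')|\les|\Psi|_\cT|\Psi'|+|\Psi||\Psi'|_\cT .
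\end{equation}
Define $N(\Psi)=|\Psi|_\cZ$ for one-forms, and $N(G)=\tp^{-1}(|G|_\cZ+|{\star G}|_\cZ)$ for two-forms. We have
\begin{equation}\label{GZ}
|G|_\cZ\approx\tp^2(|\alpha|+|\sigma|)+\tp\tm(|\rho|+|\ual|).
\end{equation}
The star exchanges $\rho$ and $\sigma$ up to constants and preserves $|\alpha|$ and $|\ual|$. So in both degrees
\[
N(\Psi)\approx\tp|\Psi|_\cT+\tm|\Psi| .
\]

Fix a smooth $\zeta$ which vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$, and let $\ell=\zeta(r/\tb)\,vL$. To a complex function $\psi$ and a two-form $G$ we attach three densities:
\begin{align*}
R(\psi)&=|\psi|+\tm|D\psi|,& R(G)&=\tm|G|,\\
N(\psi)&=|\psi|+N(D\psi),& N(G)&\ \text{as above},\\
\Lambda(\psi)&=|D_\ell\psi+2\psi|+\tz^{1/2}N(\psi),& \Lambda(G)&=\tp^{-1}|\iota_\ell G|_\cZ+\tz^{1/2}N(G).
\end{align*}
They measure the radiation field, the conformal energy, and the best component. We have $R+\Lambda\les N$. Since $\tz\approx1$ where $\zeta\ne1$,
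\begin{equation}\label{Lam}
\Lambda(\psi)\approx|vD_L\psi+2\psi|+\tz^{1/2}N(\psi),\qquad \Lambda(G)\approx\tp|\alpha|+\tz^{1/2}N(G).
\end{equation}

\subsection{Lie Derivatives and Commutators}
We have $\Lie_Zm=c_Zm$, with $c_S=2$ and $c_Z=0$ otherwise. For a complex function $\psi$ and a complex one-form $\Psi$, the relation $[D_\mu,D_\nu]=iF_{\mu\nu}$ gives
\begin{equation}\label{comm}
\Lie_ZD\psi=DD_Z\psi+i\psi\,\iota_ZF,\qquad (\Lie_Z+c_Z)\dv\Psi=\dv\Lie_Z\Psi+i\,m(\iota_ZF,\Psi).
\end{equation}
For real forms, $(\Lie_Z+c_Z)\dv=\dv\Lie_Z$.

The span of $\cZ$ is a Lie algebra, and
\begin{equation}\label{Leib}
Z\big(\eta(Z_1,\dots,Z_p)\big)=(\Lie_Z\eta)(Z_1,\dots,Z_p)+\sum_k\eta(Z_1,\dots,[Z,Z_k],\dots,Z_p),
\end{equation}
with $D_Z$ on the left if $\eta$ is complex. Applying this to $(D\psi)(Z)=D_Z\psi$ and to $J(Z)=\mathfrak I(\phi\overline{D_Z\phi})$, we get two bounds that contain no curvature:
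\begin{equation}\label{Jest}
N(\Lie_ZD\psi)\les\sum_{|I|\le2}|D_Z^I\psi|,\qquad N(\Lie_Z^IJ)\les\sum_{i+j\le|I|+1}\Phi_i\Phi_j .
\end{equation}

For a one-form $\xi$ put $|\xi|_+=|\xi|+\tz^{-1}|\xi_L|$. For a function put $|f|_+=|f|$.

\begin{Lemma}\label{lem:div}
If $\Psi$ is a one-form or a two-form, then
\[
|\dv\Psi|_+\les(\tp\tm)^{-1}\sum_{|I|\le1}N(\Lie_Z^I\Psi).
\]
\end{Lemma}
\begin{proof}
Cartan's formula for $d\eta(Z_0,\dots,Z_p)$ and \eqref{Leib} give $|d\eta|_\cZ\les\sum_{|I|\le1}|\Lie_Z^I\eta|_\cZ$. Take $\eta=\star\Psi$. Then $d\eta=\pm\star\dv\Psi$, and $\Lie_Z$ commutes with $\star$ up to a constant multiple of $\star$. It remains to read off the norms in the rescaled frame. For a function $f$, a one-form $\xi$ and a two-form $G$,
\[
|{\star f}|_\cZ\approx\tp^3\tm|f|,\qquad |{\star\xi}|_\cZ\approx\tp^2\tm|\xi|_+\les\tp^2N(\xi),\qquad |{\star G}|_\cZ\le\tp N(G).\qedhere
\]
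\end{proof}

\subsection{The Metric}
On one-forms and two-forms define $\Theta$ by $\star_g=\star(1+\Theta)$. It is symmetric with respect to $m$, as is $\Theta_I=\Lie_Z^I\Theta$. The system \eqref{MKG} becomes
\begin{equation}\label{MKG2}
\dv\big((1+\Theta)D\phi\big)=0,\qquad \dv\big((1+\Theta)F\big)=-(1+\Theta)J,\qquad dF=0 .
\end{equation}
Call an endomorphism $\Xi$ \emph{admissible} if for all $\Psi$
\begin{equation}\label{adm}
|\Xi\Psi|\les\eg\tp^{-1+\delta}|\Psi|,\qquad |\Xi\Psi|_\cT\les\eg\tp^{-1+\delta}\big(|\Psi|_\cT+\tz^\gamma|\Psi|\big).
\end{equation}

\begin{Lemma}\label{lem:adm}
The endomorphisms $\Theta_I$ with $|I|\le4$ are admissible. So are $\tp L\Theta$ and $\tm\uL\Theta$, where the derivatives act on Cartesian components.
\end{Lemma}
\begin{proof}
We first check that $h=g-m$ obeys the bounds \eqref{hyp} up to a constant. Only $g_0-m$ needs attention. Its derivatives of order $j$ are $O(|M|\tp^{-1-j}\ln(2+\tp))$. This gives the first bound, and also the second where $\varrho\le\frac34\tb$, since $\tz\approx1$ there. For $\varrho\ge\frac34\tb$ we have $dr=(1+M/\varrho)d\varrho$, and so
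\[
g_0-m=-\frac M\varrho\,m+b(r)\,r^2\sum_id\omega_i\otimes d\omega_i+\frac{M^2}{\varrho(\varrho+M)}\,dr^2,\qquad |Z^Ib|\les|M|\tp^{-1}\ln(2+\tp).
\]
Lie derivatives of the first term are multiples of $m$, whose $L\cT$ components vanish. Those of the last term are $O(M^2\tp^{-2})$. For the middle term, $Z^I\omega_i$ is homogeneous of degree at most $0$, so $vL=2S-u\uL$ gives $|LZ^I\omega_i|\les\tz\tp^{-1}$. Contracting a Lie derivative of this term with $L$ therefore gains a factor $\tz$.

Let $k=m^{-1}h$, acting on one-forms. On $p$-forms, $1+\Theta=\det(1+k)^{1/2}\bigwedge^p(1+k)^{-1}$. By the chain rule,
\[
\Theta_I=\tfrac12\operatorname{tr}k_I-k_I+O(\eg^2\tp^{-2+2\delta}),
\]
where $k_I=\Lie_Z^Ik$ acts as a derivation. The remainder is admissible because $\gamma+\delta<1$. Up to an error $O(\eg\tz^\gamma\tp^{-1+\delta})$, the map $k_I$ comes from a symmetric tensor with vanishing $L\cT$ components. Such a map preserves both the line spanned by $du$ and the annihilator of $L$, so it preserves $\cN$. This proves \eqref{adm} for $\Theta_I$.

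Finally, $S\Theta=\Lie_S\Theta$ and $\partial_t\Theta=\Lie_{\partial_t}\Theta$. The difference $\omega^i(\Omega_{0i}\Theta-\Lie_{\Omega_{0i}}\Theta)$ is the commutator of $\Theta$ with the generator of the radial boost. That generator is diagonal in the null frame, so the commutator is admissible. Now use \eqref{frame}, together with $\uL=2\partial_t-L$ where $|u|\le1$. Where $v\le1$ only the first bound in \eqref{adm} is at issue, and it is clear.
\end{proof}

By \eqref{adm} and \eqref{wts},
\begin{equation}\label{ThN}
N(\Theta_I\Psi)\les\eg\tp^\delta\tz^\gamma\tm^{-1}N(\Psi)\le\eg\tp\tm\kappa\,N(\Psi)\le\eg N(\Psi),\qquad |I|\le4 .
\end{equation}
Combining this with Lemma \ref{lem:div} gives our basic bound for metric terms:
\begin{equation}\label{key}
|\dv(\Theta_I\Psi)|_+\les\eg\kappa\sum_{|I'|\le1}N(\Lie_Z^{I'}\Psi),\qquad |I|\le3 .
\end{equation}
We also note that at $t=0$,
\begin{equation}\label{symb}
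|\partial^jh|+|\partial^j\Theta|\les\eg\la x\ra^{-1+\delta-j},\qquad j\le4 .
\end{equation}
The same holds on any bounded time interval, with a constant depending on the interval.

\subsection{The Charge Contribution}
Let $\bar\chi$ be smooth, vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. For a constant $q$, to be fixed in Proposition \ref{prop:data}, write
\[
F=F^0+F^1,\qquad F^0=q\,\bar\chi(-u)\,r^{-2}\,dt\wedge dr=\tfrac q2\,\bar\chi(-u)\,r^{-2}\,du\wedge dv .
\]
Then $F^0$ is closed, its only nonzero null component is $\rho$, and $\dv F^0=-q\bar\chi'(-u)r^{-2}du$. On its support $|Z^Iu|\les\tm$ and $|Z^Iv|\les\tp$. Hence, using \eqref{GZ} for $\alpha$,
\begin{equation}\label{F0}
\begin{gathered}
|F^0_I|\les|q|\tp^{-2},\qquad |F^0_I|_\cZ\les|q|\tz,\qquad |\alpha[F^0_I]|\les|q|\tz\tp^{-2},\\
N(F^0_I)\les|q|\tp^{-1},\qquad N(\Lie_Z^I\dv F^0)\les|q|\tp^{-2}\mathbf 1_{|u|\le2}.
\end{gathered}
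\end{equation}

\section{\texorpdfstring{$L^2$ Estimates for $F$ and $\phi$}{L2 Estimates for F and phi}}

Let $U$ be a complex function or a real two-form, and write $R,N,\Lambda$ for its densities. Set $\mathsf e=\lambda^2N^2+\tm^{2s-2}R^2$ and
\[
\|U\|_T^2=\sup_{t\le T}\int_{\Sigma_t}\mathsf e\,dx+\int_0^T\!\!\int_{\Sigma_t}\lambda^2\big(\tb^{-1}N^2+w\Lambda^2\big)\,dx\,dt .
\]
Sources are measured in the two dual norms
\[
\|f\|_*=\|\lambda\tp w^{-1/2}f\|_2,\qquad \|f\|_{**}=\|\lambda\tb^{1/2}f\|_2 .
\]

\begin{Theorem}\label{thm:L2}
Let $\eg$ be small and $N(U)\in C([0,T];L^2(\mathbb R^3))$. If $U=\psi$ solves $\dv((1+\Theta)D\psi)=f$, then
\[
\|\psi\|_T\les\|N(\psi)\|_{L^2(\Sigma_0)}+\|f\|_*+\|N(F)\psi\|_{**}.
\]
If $U=G$ solves $dG=0$ and $\dv((1+\Theta)G)=\xi+\xi'$, then
\[
\|G\|_T\les\|N(G)\|_{L^2(\Sigma_0)}+\|N(\xi)\|_{**}+\big\||\xi'|_+\big\|_* .
\]
\end{Theorem}

\begin{proof}
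For a form $\Psi$ and a symmetric endomorphism $\Xi$ let
\[
\bT_\Xi[\Psi]^\mu{}_\nu=\la\Xi\Psi,dx^\mu\wedge\iota_\nu\Psi\ra-\tfrac12\delta^\mu_\nu\la\Xi\Psi,\Psi\ra .
\]
Since $d\iota_\nu+\iota_\nu d$ is the covariant derivative in the direction $\partial_\nu$,
\begin{equation}\label{divT}
\partial_\mu\bT_\Xi[\Psi]^\mu{}_\nu=\la\dv\Xi\Psi,\iota_\nu\Psi\ra-\la\Xi\Psi,\iota_\nu d\Psi\ra-\tfrac12\la(\partial_\nu\Xi)\Psi,\Psi\ra .
\end{equation}
In the Maxwell case put $\Psi=\Psi^\circ=G$. In the scalar case put $\Psi=D\psi$ and $\Psi^\circ=r^{-1}D(r\psi)$. Terms below that contain $\psi$ are absent in the Maxwell case.

\medskip\noindent\textbf{Step 1: The multiplier.}
Let $K=\frac12(\tp^2L+\tm^2\uL)=(1+t^2+r^2)\partial_t+2tx^i\partial_i$, and let $W(u)=1+\int_u^\infty\la z\ra^{-5/4}dz\approx1$. For a small constant $c>0$ define
\[
X=W\lambda^2K+c\,\tm^{2s}\partial_t=aL+b\uL,\qquad \beta=\frac{a-b}r=2tW\lambda^2,\qquad \cM=\iota_X\Psi^\circ=\iota_X\Psi+\beta\psi .
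\]
Because $s\ge\frac34$,
\begin{equation}\label{ab}
a\les\lambda^2\tp^2,\qquad b\approx\lambda^2\tm^2+\tm^{2s}\les\lambda^2\tp^{1/2}\tm^{3/2},\qquad \beta\les\lambda^2\tp .
\end{equation}

\medskip\noindent\textbf{Step 2: The flat current.}
Let $\bT=\bT_1[\Psi^\circ]$, and let $Y$ be $K$ or $\partial_t$. We claim that for $r>0$
\begin{equation}\label{flatY}
\partial_\mu(\bT^\mu{}_\nu Y^\nu)=\la\dv\Psi,\iota_Y\Psi^\circ\ra-\la\Psi,\iota_Yd\Psi\ra .
\end{equation}
As $Y$ is conformal Killing, $\bT^\mu{}_\nu\partial_\mu Y^\nu=\frac14(\partial_\mu Y^\mu)\operatorname{tr}\bT$. In the Maxwell case the trace vanishes, and the claim is \eqref{divT}. In the scalar case $\operatorname{tr}\bT=-\la\Psi^\circ,\Psi^\circ\ra$, and
\[
\dv\Psi^\circ=\dv\Psi+r^{-1}\Psi^\circ_r,\qquad d\Psi^\circ=iF\psi+r^{-1}\Psi^\circ\wedge dr .
\]
The two terms with $r^{-1}$ contribute $r^{-1}Y(r)\la\Psi^\circ,\Psi^\circ\ra$ to \eqref{divT}. This cancels the trace term, because $r^{-1}Y(r)=\frac14\partial_\mu Y^\mu$. Also $\la\Psi^\circ-\Psi,i\psi\,\iota_YF\ra=0$. The claim follows.

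Now let $\Pi_0^\mu=\bT^\mu{}_\nu X^\nu$. The gradients of $u$ and $t$ are $-L$ and $-\partial_t$, so
\begin{gather*}
\partial_\mu\Pi_0^\mu=\la\dv\Psi,\cM\ra-\la\Psi,\iota_Xd\Psi\ra+\mathsf b,\\
\mathsf b=\lambda^2\tm^{-5/4}\bT(L,K)+(2-2s)W\lambda^2\tb^{-1}\bT(\partial_t,K)-2sc\,u\,\tm^{2s-2}\,\bT(L,\partial_t).
\end{gather*}
The null components of $\bT$ give
\[
\bT(L,\partial_t)\approx|\Psi^\circ|_\cT^2,\quad \bT(\partial_t,\partial_t)\approx|\Psi^\circ|^2,\quad \bT(\partial_t,K)\approx N(\Psi^\circ)^2,\quad \bT(L,K)\gtrsim\tp^2|du\wedge\iota_L\Psi^\circ|^2 .
\]
Here $|du\wedge\iota_L\Psi^\circ|$ is comparable to $|\alpha|$ or to $|\Psi^\circ_L|$. The last term of $\mathsf b$ is $O(c\,\tp^{2s-3}N(\Psi^\circ)^2)$. We fix $c$ so small that half of the second term absorbs it.

In the scalar case Lemma \ref{lem:Hardy} bounds the $L^2(\Sigma_t)$ norms of $\tp\psi/r$ and $\tm^{s-1}\psi$ by those of $N(\Psi^\circ)$ and $\tm^s\Psi^\circ$. This lets us pass from $\Psi^\circ$ to $\Psi$, since $|\Psi^\circ-\Psi|=|\psi|/r$ and $\tm^s\les\lambda\tp$. Moreover $v\Psi_L^\circ=vD_L\psi+2\psi+u\psi/r$. So in both cases $\Lambda\les\tp|du\wedge\iota_L\Psi^\circ|+\tz^{1/2}N$. Using $w\tz\les\tb^{-1}$, we conclude that
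\begin{equation}\label{coerc}
\int_{\Sigma_t}-\Pi_0^0\gtrsim\int_{\Sigma_t}\mathsf e,\qquad \int_{\Sigma_t}\mathsf b\gtrsim\int_{\Sigma_t}\lambda^2(\tb^{-1}N^2+w\Lambda^2).
\end{equation}
At $t=0$, the usual Hardy inequality gives $\int|\Pi_0^0|\les\int N^2$.

\medskip\noindent\textbf{Step 3: The metric current.}
Let $\Pi_1^\mu=\bT_\Theta[\Psi]^\mu{}_\nu X^\nu+\beta\la(\Theta\Psi)^\mu,\psi\ra$. By \eqref{divT},
\[
\partial_\mu\Pi_1^\mu=\la\dv\Theta\Psi,\cM\ra-\la\Theta\Psi,\iota_Xd\Psi\ra+\mathrm{Err},
\]
where, with $\beta'=\beta$ in the scalar case and $\beta'=0$ otherwise,
\begin{multline*}
\mathrm{Err}=-\tfrac12\la(X\Theta)\Psi,\Psi\ra+\big(\beta'-\tfrac12\partial_\mu X^\mu\big)\la\Theta\Psi,\Psi\ra\\
+\Big\la\Theta\Psi,\ da\wedge\iota_L\Psi+db\wedge\iota_{\uL}\Psi+\beta\sum_Ae^A\wedge\iota_{e_A}\Psi+\psi\,d\beta\Big\ra .
\end{multline*}
We will bound this in terms of
\[
\Upsilon=\tp^{-1+\delta}\big(\tp^{-1}N+\tz^\gamma\tm^{-1}R\big),\qquad \Gamma=\lambda^2\tp^2\tm^{-1}R\,\Upsilon .
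\]
By \eqref{wts}, $\Upsilon\les\tm\kappa N$. Using $\tp\les\tb\tm$ and \eqref{par},
\begin{equation}\label{Gam}
\Gamma\les\tb^{s-1+\delta}\,\lambda N\,\tm^{\delta-1}R+\tb^{2s-1+\delta-\gamma}\,\tm^{\delta-1}R^2\les\tb^{-\nu}\mathsf e,
\end{equation}
where $\nu=\min(1-s-\delta,\,1+\gamma-2s-\delta)>0$. For admissible $\Xi$, \eqref{null} and \eqref{adm} give
\begin{equation}\label{pair}
\begin{aligned}
|\la\Xi\Psi,\eta\ra|&\les\eg\Upsilon|\eta|&&\text{if }\eta\in\cN,\\
|\la\Xi\Psi,\eta\ra|&\les\eg\Upsilon\tm^{-1}R&&\text{if }|\eta|\les\tm^{-1}R\text{ and }|\eta|_\cT\les\tp^{-1}N .
\end{aligned}
\end{equation}
The second line applies to the forms $\Psi$, $du\wedge\iota_{\uL}\Psi$ and $\sum e^A\wedge\iota_{e_A}\Psi$. It also applies to $\theta\wedge\iota_L\Psi$ and $\tp^{-1}\psi\,\theta$ for any bounded one-form $\theta$.

Put $\mu=\lambda^2\tp^2\tb^{-1}$. Differentiating the coefficients of $X$, we find
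\begin{align*}
da&=O(\mu)+O(\lambda^2\tp^2\tm^{-5/4})\,du,& db&=O(\mu)\,du+O(\lambda^2\tm^2\tb^{-1})\,dt,\\
d\beta&=O(\mu\tp^{-1})+O(\lambda^2\tp\tm^{-5/4})\,du,& |\partial_\mu X^\mu|+\beta&\les\mu .
\end{align*}
By Lemma \ref{lem:adm} and \eqref{ab}, $\mu^{-1}X\Theta$ is admissible. So by the second line of \eqref{pair}, every term carrying the factor $\mu$ is $O(\eg\tb^{-1}\Gamma)$. The $dt$ part of $db$ contributes $O(\eg\lambda^2\tb^{-1}N^2)$.

There remain the two terms with $\tm^{-5/4}du$. In these $\Theta\Psi$ is paired with an element of $\cN$, and $\tp|du\wedge\iota_L\Psi|+|\psi|\les\Lambda+R$. They are therefore bounded by a constant times
\[
\eg\lambda^2\tp\tm^{-5/4}(\Lambda+R)\Upsilon\les\eg\big(\lambda^2\tp\kappa\,\Lambda N+\tb^{-1}\Gamma\big).
\]
Since $\tp\kappa\les\tb^{-1/2}w^{1/2}$, \eqref{Gam} gives
\begin{equation}\label{err}
\int_0^T\!\!\int_{\Sigma_t}|\mathrm{Err}|\les\eg\|U\|_T^2 .
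\end{equation}
In the same way \eqref{pair} and \eqref{ab} give $|\Pi_1^0|\les\eg(\Gamma+b|\Psi|^2)\les\eg\mathsf e$.

\medskip\noindent\textbf{Step 4: The sources.}
Integrate the divergence of $\Pi_0+\Pi_1$ over $[0,t]\times\mathbb R^3$. There is no flux through $r=0$, because the radial component of the current is $O(r^{-1})$. There is none at infinity, because the current is integrable. By \eqref{coerc} and \eqref{err}, for small $\eg$,
\[
\|U\|_T^2\les\|N\|_{L^2(\Sigma_0)}^2+\int_0^T\!\!\int_{\Sigma_t}\big|\la\dv(1+\Theta)\Psi,\cM\ra\big|+\big|\la(1+\Theta)\Psi,\iota_Xd\Psi\ra\big| .
\]
For any two-form $G$ and one-form $\xi$, the null decomposition and \eqref{ab} give
\begin{equation}\label{GX}
\begin{aligned}
|m(\iota_XG,\xi)|&\les(a|\alpha|+b|\ual|)|\slashed\xi|+|\rho|(a|\xi_L|+b|\xi|)\\
&\les\lambda^2\min\big\{N(G)N(\xi),\ \tp\Lambda(G)|\xi|_+\big\}.
\end{aligned}
\end{equation}
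The Maxwell estimate follows by Cauchy-Schwarz.

In the scalar case,
\[
\cM=\tfrac12W\lambda^2\big[v(vD_L\psi+2\psi)+u(uD_{\uL}\psi+2\psi)\big]+(W\lambda^2+c\,\tm^{2s})D_t\psi,
\]
so $|\cM|\les\lambda^2\tp\Lambda$ by \eqref{Lam} and \eqref{ab}. Since $d\Psi=iF\psi$, the second integrand equals $|m(\iota_XF,(1+\Theta)J[\psi])|$. By \eqref{GX} and \eqref{ThN} it is $\les\lambda^2N(F)|\psi|N(\psi)$. Cauchy-Schwarz completes the proof.
\end{proof}

\section{\texorpdfstring{$L^\infty$ Estimates for $F$ and $\phi$}{L Infinity Estimates for F and phi}}

Let $(F,\phi)$ solve \eqref{MKG} on $[0,T]$, and define
\[
\cE=\cE(T)=\sum_{|I|\le3}\big(\|\phi_I\|_T+\|F^1_I\|_T\big).
\]
In this section and in Sections 6 and 7 we assume $\cE\le1$ and $|q|\le1$. We collect the densities by order:
\begin{gather*}
R_j=\Phi_j+\sum_{|I|\le j}R(F_I^1),\qquad N_j=\sum_{|I|\le j}\big(N(\phi_I)+N(F_I^1)\big),\\
\Lambda_j=\sum_{|I|\le j-1}\Lambda(\phi_I)+\sum_{|I|\le j}\Lambda(F^1_I).
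\end{gather*}
Note that $\Phi_{j+1}\les N_j$. A \emph{weight} will mean a product of powers of $\tb$, $\tau_\pm$ and $w$.

\begin{Lemma}\label{lem:Linf}
We have
\begin{equation}\label{Linf}
R_1\les\cE\,\tp^{-1}\tm^{1/2-s},\qquad N_1\les\cE\,\tp^{-s}\tm^{-1/2}.
\end{equation}
If $f$ stands for $N$ or $\Lambda$, $\mathsf w$ is a weight, and $i+j\le3$, then
\begin{equation}\label{prod}
\|\mathsf w\,\tp\tm^{s-1/2}R_if_j\|_{L^2(\Sigma_t)}\les\cE\,\|\mathsf wf_3\|_{L^2(\Sigma_t)} .
\end{equation}
\end{Lemma}
\begin{proof}
Kato's inequality $|Z|\psi||\le|D_Z\psi|$ and \eqref{Leib} give $|ZR_j|\les R_{j+1}$ and $|ZN_j|\les N_{j+1}$. So \eqref{Linf} follows from Lemma \ref{lem:KS} with the weights $\tm^{s-1}$ and $\lambda$.

Next we show that $|Z\Lambda_j|\les\Lambda_{j+1}$ for $j\le2$. We have
\[
[S,vL]=[\Omega_{ij},vL]=0,\quad [\partial_t,vL]=L,\quad [\partial_i,vL]=\omega_iL+\tfrac vr\slashed\partial_i,\quad [\Omega_{0i},vL]=\tfrac{uv}r\slashed\partial_i .
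\]
Hence $[Z,\ell]$ is a combination of fields in $\cZ$ with coefficients $O(\tz)$. Where $\zeta\neq1$ this is immediate from \eqref{frame}. The Leibniz rule now gives $|Z\Lambda(G)|\les\Lambda(\Lie_ZG)+\Lambda(G)$. For the scalar field,
\[
D_Z(D_\ell+2)\phi_I=(D_\ell+2)D_Z\phi_I+D_{[Z,\ell]}\phi_I+iF(Z,\ell)\phi_I .
\]
Only $|I|\le1$ occurs, so $|\phi_I|\les\tp^{-1}$ by \eqref{Linf}. By \eqref{F0}, $|F(Z,\ell)|\les\tp\Lambda(F^1)+\tz$. The last term is thus $\les\Lambda(F^1)+\tz|\phi_I|$, and the claim follows.

If $i\le1$, \eqref{prod} follows from \eqref{Linf}. Otherwise $j\le1$. Then Lemma \ref{lem:KS} gives $\mathsf w\,\tp\tm^{1/2}f_j\les\|\mathsf wf_3\|_{L^2(\Sigma_t)}$, while $\|\tm^{s-1}R_i\|_{L^2(\Sigma_t)}\les\cE$.
\end{proof}

The commutator terms will be bounded pointwise in terms of two quantities,
\[
\cB=\tp\sum_{i+j\le3}R_iN_j+(|q|+\eg)N_3,\qquad \cC=\tm^{-1}\sum_{i+j\le3}R_i\Lambda_j .
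\]

\begin{Lemma}\label{lem:BC}
We have $\|\vartheta\cB\|_*+\|\tp^{-1}\cB\|_{**}+\|\cC\|_*\les(\cE+|q|+\eg)\cE$.
\end{Lemma}
\begin{proof}
The first two norms are $\les\|\lambda\tb^{-1/2}\cB\|_2$. By \eqref{prod} this is $\les(\cE+|q|+\eg)\|\lambda\tb^{-1/2}N_3\|_2$. Since $\tm^{-1/2-s}\le w$, \eqref{prod} also gives $\|\cC\|_*\les\cE\|\lambda w^{1/2}\Lambda_3\|_2$.
\end{proof}

For the full field put $\bar N_j=\sum_{|I|\le j}N(F_I)$. By \eqref{F0}, $\bar N_j\les N_j+|q|\tp^{-1}$, and therefore
\begin{equation}\label{NPhi}
\tp\bar N_j\Phi_i\les\cB,\qquad i+j\le3 .
\end{equation}

\section{The Bootstrap Estimate}

The next two lemmas are proved in Sections 6 and 7.

\begin{Lemma}\label{lem:F}
For $|I|\le3$ we have $\dv((1+\Theta)F^1_I)=\xi+\xi'$, where
\[
\|N(\xi)\|_{**}+\big\||\xi'|_+\big\|_*\les|q|+(\cE+|q|+\eg)\cE .
\]
\end{Lemma}

\begin{Lemma}\label{lem:phi}
For $|I|\le3$ we have $|\dv((1+\Theta)D\phi_I)|\les\vartheta\cB+\cC$.
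\end{Lemma}

Apply Theorem \ref{thm:L2} to $F_I^1$ and $\phi_I$. By \eqref{NPhi}, $N(F)|\phi_I|\les\tp^{-1}\cB$. So these lemmas and Lemma \ref{lem:BC} give
\begin{equation}\label{boot}
\cE\les\|N_3\|_{L^2(\Sigma_0)}+|q|+(\cE+|q|+\eg)\cE\qquad\text{whenever }\cE,|q|\le1 .
\end{equation}

\subsection{The Initial Data Bounds}

\begin{Proposition}\label{prop:data}
Under the hypotheses of Theorem \ref{Main} there is a $q$ for which
\[
|q|+\|N_3\|_{L^2(\Sigma_0)}\les\varepsilon .
\]
The solution exists on a maximal interval $[0,T_*)$. On it $N_3$ is continuous in time with values in $L^2$, and $\cE(T)$ is continuous. If $\cE$ is bounded on $[0,T_*)$, then $T_*=\infty$.
\end{Proposition}
\begin{proof}
We use two standard facts. The first is the product rule
\[
H^{j,a}\cdot H^{j',a'}\subset H^{i,\,a+a'+3/2}\qquad\text{if }i\le\min(j,j',j+j'-2).
\]
It is Sobolev's inequality on dyadic annuli, and by Kato's inequality it holds for the covariant norms too. The second is McOwen's theorem \cite{Mc}: the flat Laplacian is an isomorphism from $H^{4,0}$ onto $\{f\in H^{2,2}:\int f=0\}$.

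\emph{The constraint.} Hardy's inequality gives $\|\phi_0\|_{H^{4,0}}\les\varepsilon$, so $\|J\|_{H^{2,2}}\les\varepsilon$. The form $F|_{t=0}$ is a linear function of $(E_0,B_0)$, which differs from the flat one by a matrix obeying \eqref{symb}. This is so whether $E_0,B_0$ are taken in the coordinates $(t,x)$ or $(t,y)$. The time component of Maxwell's equation in \eqref{MKG2} thus reads
\[
\partial_i\big((\delta^{ij}+k^{ij})\partial_j\varphi\big)=f,\qquad \|f\|_{H^{2,2}}\les\varepsilon,
\]
with $k^{ij}$ obeying \eqref{symb}.

Let $\varphi^0$ be radial with $\partial_r\varphi^0=\bar\chi(r)r^{-2}$. Since $\int\Delta\varphi^0=4\pi$, the map $\Delta:\mathbb R\varphi^0\oplus H^{4,0}\to H^{2,2}$ is an isomorphism. Between these spaces $\partial_ik^{ij}\partial_j$ has norm $O(\eg)$, because $\delta<\frac12$. So there is a solution $q\varphi^0+\varphi^1$ with $|q|+\|\varphi^1\|_{H^{4,0}}\les\varepsilon$. A solution of the homogeneous equation with gradient in $L^2$ is constant. Hence $d\varphi=q\,d\varphi^0+d\varphi^1$, and $\|F^1\|_{H^{3,1}}\les\varepsilon$ at $t=0$.

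\emph{Local solutions.} After a gauge transformation we may take $A_j=\Delta^{-1}\partial^iF_{ij}$ at $t=0$, so that $\|A\|_{H^{4,0}}\les\varepsilon$. Impose $A_0=0$, and treat $\Psi=D\phi$ as an unknown. Take the equations
\[
\partial_tA_i=F_{0i},\qquad \partial_t\phi=\Psi_0,\qquad \partial_t\Psi_i=D_i\Psi_0+iF_{0i}\phi,\qquad \dv((1+\Theta)\Psi)=0,
\]
together with the evolution part of Maxwell's equations. They form a semilinear symmetric hyperbolic system, which propagates the constraints, for
\[
V=(A,\phi,\Psi,F^1)\in\mathcal H=H^{3,0}\times H^{3,0}\times H^{3,1}\times H^{3,1}.
\]
Here the norms are taken with ordinary derivatives. By the product rule they are equivalent to the covariant ones when $A$ is bounded in $H^{3,0}$.

By \eqref{symb}, the usual energy estimate, commuted with $\la x\ra\partial_x$, bounds the linear flow on $\mathcal H$ over bounded time intervals. The remaining terms in the equations for $(\Psi,F^1)$ have the form
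\[
A\Psi,\qquad F^1\phi,\qquad F^0\phi,\qquad \phi\overline\Psi,\qquad \dv((1+\Theta)F^0),
\]
and all lie in $H^{3,2}$. Picard iteration gives a solution in $C([0,T_*);\mathcal H)$, which continues as long as $\|V\|_{\mathcal H}$ is bounded.

Differentiating the equations in $t$ shows inductively that, for $l\le3$,
\[
\partial_t^l(\Psi,F^1)\in H^{3-l,1+l},\qquad \partial_t^l\phi\in H^{3-l,l}.
\]
These depend continuously on time and have size $O(\varepsilon)$ at $t=0$. In this induction $\partial_tA_i=F^0_{0i}+F^1_{0i}$, and $F^0$ is explicit, with $|\partial^jF^0|\les|q|\la x\ra^{-2-j}$ on bounded time intervals. The coefficients of $Z$ are affine, so the claims on $N_3$ and $\cE$ follow.

Conversely, suppose $T_*<\infty$ and $\cE$ is bounded. Then so are the covariant $\mathcal H$ norms of $\phi,\Psi,F^1$. So is $A_i=A_i(0)+\int_0^tF_{0i}$ in $H^{3,0}$. Thus $\|V\|_{\mathcal H}$ is bounded, a contradiction.
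\end{proof}

\subsection{Proof of the Main Theorem}
By Proposition \ref{prop:data}, \eqref{boot} and continuity, the solution is global and $\cE\les\varepsilon$ once $\varepsilon$ and $\eg$ are small. Lemma \ref{lem:Linf} gives
\begin{equation}\label{final}
\Phi_1+\tm|F^1|\les R_1\les\varepsilon\tp^{-1}\tm^{1/2-s},\qquad \Phi_2+\tp|F^1|_\cT\les N_1\les\varepsilon\tp^{-s}\tm^{-1/2}.
\end{equation}
We have $\tm|D\phi|+\tp|\slashed D\phi|\les\Phi_1$. The form $F^0$ has only a $\rho$ component, which is $O(\varepsilon\tp^{-2})$ and vanishes for $r<t$. So \eqref{final} proves \eqref{pb}, \eqref{pc}, \eqref{pd}, \eqref{pf}, and \eqref{pe} for $r<t$. It proves the remaining bounds wherever $\tz\approx1$, apart from the one for $r^{-1}D_L(r\phi)$.

It therefore suffices to show that, for $r\ge\tb/4$,
\begin{equation}\label{goal}
r^2|\rho|\les\varepsilon,\qquad r|\alpha|+|D_L(r\phi)|\les\varepsilon\tp^{-1/2-s},
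\end{equation}
where $\alpha,\ual,\rho,\sigma$ now refer to $F^1$. Follow the integral curve of $\uL$ back to $t=0$. Along it $\tp$ is constant, $r\approx\tp$ and $|u|\le v$. At $t=0$, \eqref{goal} follows from \eqref{final}.

Let $\xi=\dv F^1=-(1+\Theta)J-\dv(\Theta F)-\dv F^0$. By \eqref{Jest}, \eqref{key}, \eqref{F0} and \eqref{final},
\[
|\slashed\xi|\les\tp^{-1}\Phi_1^2+\varepsilon\kappa\tp^{-s},\qquad |\xi|\les\tm^{-1}\Phi_1^2+\varepsilon\kappa\tp^{-s}+\varepsilon\tp^{-2}\mathbf 1_{|u|\le2}.
\]
We use the flat Maxwell equations in the null frame (see \cite{CK}). Rotations commute with the null decomposition, so
\begin{align*}
|\uL(r^2\rho)|&\les r^2(|\slashed\nabla\ual|+|\xi|)\les\tp\tm^{-1}R_1+\tp^2|\xi|\les\varepsilon\tm^{-5/4},\\
|\slashed\nabla_{\uL}(r\alpha)|&\les r(|\slashed\nabla\rho|+|\slashed\nabla\sigma|+|\slashed\xi|)\les\tp^{-1}N_1+\varepsilon\tp^{1-s}\kappa .
\end{align*}
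For the scalar field, \eqref{MKG2} in polar coordinates is
\[
D_{\uL}D_L(r\phi)=r^{-1}\sum_{i<j}D_{\Omega_{ij}}^2\phi+i\rho[F]\,r\phi+r\dv(\Theta D\phi).
\]
By \eqref{key} and \eqref{final}, this too is $\les\tp^{-1}N_1+\varepsilon\tp^{1-s}\kappa$. Finally $\int\tm^{-5/4}du\les1$, and
\[
\int_{-v}^v\big(\tp^{-1}N_1+\varepsilon\tp^{1-s}\kappa\big)du\les\varepsilon\int_{-v}^v\big(\tp^{-1-s}\tm^{-1/2}+\tp^{-1/2-s}\tm^{-5/4}\big)du\les\varepsilon\tp^{-1/2-s}.
\]
This proves \eqref{goal}, and with it Theorem \ref{Main}.\qed

\section{\texorpdfstring{Commutator Estimates for $F$}{Commutator Estimates for F}}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Apply the operators $\Lie_Z+c_Z$ successively to
\[
\dv((1+\Theta)F^1)=-(1+\Theta)J-\dv F^0-\dv(\Theta F^0).
\]
Let $\xi$ collect the derivatives of the first two terms on the right. By \eqref{Jest}, \eqref{ThN} and \eqref{F0},
\[
N(\xi)\les\sum_{i+j\le4}\Phi_i\Phi_j+|q|\tp^{-2}\mathbf 1_{|u|\le2}\les\tp^{-1}\cB+|q|\tp^{-2}\mathbf 1_{|u|\le2}.
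\]
Here we bounded the factor of higher order using $\Phi_{j+1}\les N_j$.

The rest, $\xi'$, consists of terms $\dv(\Theta_{I_1}F^1_{I_2})$ with $|I_2|\le2$ and terms $\dv(\Theta_{I_1}F^0_{I_2})$. In both $|I_1|\le3$. By \eqref{key},
\[
|\xi'|_+\les\eg\kappa(N_3+|q|\tp^{-1})\les\vartheta\cB+|q|\kappa\tp^{-1}.
\]
Lemma \ref{lem:BC} bounds the terms with $\cB$. For the other two, $w^{-1/2}\le\tm^{5/8}$ gives
\[
\|\tp^{-2}\mathbf 1_{|u|\le2}\|_{**}^2+\|\kappa\tp^{-1}\|_*^2\les\int_0^\infty\tb^{2s-3}\,dt\les1 .\qedhere
\]
\end{proof}

\section{\texorpdfstring{Commutator Estimates for $\phi$}{Commutator Estimates for phi}}\label{sec:phi}

For a symmetric endomorphism $\Xi$ and real one-forms $\eta,\eta'$ define
\begin{gather*}
P[\Xi]\psi=\dv(\Xi D\psi),\qquad Q[\Xi,\eta]\psi=2m(\eta,\Xi D\psi)+\psi\dv(\Xi\eta),\\
C[\Xi,\eta,\eta']\psi=m(\eta,\Xi\eta')\psi .
\end{gather*}
By \eqref{comm}, applying $D_Z+c_Z$ to one of these gives the terms in which $\Lie_Z$ falls on one of $\Xi,\eta,\eta',\psi$. There is one further term, which is $iQ[\Xi,\iota_ZF]\psi$ for $P$, is $2iC[\Xi,\eta,\iota_ZF]\psi$ for $Q$, and is absent for $C$. Also $\Lie_Z\iota_{Z'}=\iota_{Z'}\Lie_Z+\iota_{[Z,Z']}$.

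By induction, for $|I|\le3$ the function $P[1+\Theta]\phi_I$ is a linear combination, with constant coefficients, of the following terms, in which $\Xi$ is $1$ or $\Theta_{I_1}$:
\begin{subequations}
\begin{align}
&P[\Theta_{I_1}]\phi_{I_2},&&|I_1|\le3,\ |I_2|\le2,\label{tP}\\
&Q[\Xi,\iota_ZF_{I_2}]\phi_{I_3},&&|I_1|+|I_2|+|I_3|\le2,\label{tQ}\\
&C[\Xi,\iota_ZF_{I_2},\iota_{Z'}F_{I_3}]\phi_{I_4},&&|I_1|+|I_2|+|I_3|+|I_4|\le1.\label{tC}
\end{align}
\end{subequations}
Only \eqref{tQ} with $\Xi=1$ requires a cancellation.

\begin{Lemma}\label{lem:null}
For any real two-form $G$,
\[
|Q[1,\iota_ZG]\psi|\les|G|\Lambda(\psi)+\tp|\alpha[G]||D\psi|+\tp^{-1}N(G)N(\psi)+N(\dv G)|\psi| .
\]
\end{Lemma}
\begin{proof}
We have $Q[1,\iota_ZG]\psi=\mathcal D(G)-(\dv G)(Z)\psi$, where
\[
\mathcal D(G)=2Z^\nu G_{\nu\mu}D^\mu\psi+\partial^\mu Z^\nu G_{\nu\mu}\psi
\]
is algebraic in $G$. Write $G=du\wedge\theta+G'$, with $\theta$ tangent to the spheres and $|G'|\les|G|_\cT$. Then
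\[
|\iota_ZG'|\les\tp|G|_\cT,\qquad |G'(Z,L)|\les\tp|\alpha|+\tm|G|_\cT .
\]
Hence $|\mathcal D(G')|\les\tp|\alpha||D\psi|+|G|_\cT N(\psi)$.

For the other part let $\partial_LZ=L^\mu\partial_\mu Z$. Since $\partial_\mu Z_\nu+\partial_\nu Z_\mu=c_Zm_{\mu\nu}$ and $\theta(L)=0$,
\[
\mathcal D(du\wedge\theta)=2(Zu)\,m(\theta,D\psi)+2\theta(Z)D_L\psi+2\theta(\partial_LZ)\psi .
\]
As $Z$ is affine and $(t,x)=\frac v2L+\frac u2\uL$, we have $Z=\frac v2\partial_LZ+O(\tm)$ in Cartesian components. Therefore
\[
\mathcal D(du\wedge\theta)=\theta(\partial_LZ)\,(vD_L\psi+2\psi)+O(\tm|\theta||D\psi|_\cT),
\]
which is $O(|G|\Lambda(\psi))$ by \eqref{Lam}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
We use $\kappa+\tp^{-2}\les\vartheta$ throughout.

\emph{The terms \eqref{tP}.} By \eqref{key} and \eqref{Jest} they are $\les\eg\kappa\Phi_4\les\kappa\cB$.

\emph{The terms \eqref{tQ}.} Put $j=|I_2|$, $i=|I_3|$ and $\eta=\iota_ZF_{I_2}$, so that $i+j\le2$. Note that $N(\Lie_Z^{I'}\eta)\les\tp\bar N_{j+|I'|}$.

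Let $\Xi=\Theta_{I_1}$. By \eqref{null}, $|m(\Psi,\Psi')|\les(\tp\tm)^{-1}N(\Psi)N(\Psi')$. So \eqref{ThN}, \eqref{key} and \eqref{NPhi} bound the term by
\[
\kappa\tp(\bar N_j\Phi_{i+1}+\bar N_{j+1}\Phi_i)\les\kappa\cB .
\]

Let $\Xi=1$, and apply Lemma \ref{lem:null}. Splitting $F=F^1+F^0$ and using \eqref{F0}, its first two terms are bounded by
\begin{equation}\label{crit}
\begin{aligned}
|F_{I_2}|\Lambda(\phi_{I_3})+\tp|\alpha[F_{I_2}]|\,\tm^{-1}\Phi_{i+1}&\les\tm^{-1}(R_j\Lambda_{i+1}+\Lambda_jR_{i+1})+|q|\tp^{-2}N_3\\
&\les\cC+\vartheta\cB .
\end{aligned}
\end{equation}
The third is $\les\tp^{-1}\bar N_j\Phi_{i+1}\les\tp^{-2}\cB$. For the fourth, differentiate $\dv F=-(1+\Theta)J-\dv(\Theta F)$. By \eqref{Jest}, \eqref{ThN} and \eqref{key},
\[
N(\dv F_{I_2})\Phi_i\les\sum_{l+l'\le j+1}\Phi_l\Phi_{l'}\Phi_i+\kappa\tp\bar N_{j+1}\Phi_i\les(\tp^{-2}+\kappa)\cB .
\]
Here we used that one of $l,l',i$ is at most $1$, and that $\Phi_1\les\tp^{-1}$.

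\emph{The terms \eqref{tC}.} Put $\eta=\iota_ZF_{I_2}$ and $\eta'=\iota_{Z'}F_{I_3}$. All orders are now at most $1$. So \eqref{Linf} and \eqref{F0} give
\[
|\eta|\les\tm^{-1},\qquad |\eta|_\cT\les\tp^{-1}N(\eta)\les\bar N_1\les\tp\vartheta,\qquad |\eta_L|\les\tp|\alpha[F_{I_2}]|+\tz\bar N_1,
\]
and likewise for $\eta'$.

For $\Xi=1$ use $|m(\eta,\eta')|\les|\eta_L||\eta'|+|\eta||\eta'_L|+|\eta|_\cT|\eta'|_\cT$, and multiply by $\Phi_1$. The terms containing $\alpha$ are covered by \eqref{crit}. The others are
\[
\les(\tp^{-1}+\tp\vartheta)\bar N_1\Phi_1\les\vartheta\cB .
\]
For $\Xi=\Theta_{I_1}$, \eqref{null}, \eqref{ThN} and \eqref{adm} give
\[
|m(\eta,\Xi\eta')|\les\tm^{-1}\cdot\tm\kappa N(\eta')+\bar N_1\,\tp^{-1+\delta}\tm^{-1}\les\kappa\tp\bar N_1 .
\]
By \eqref{NPhi} this term is $\les\kappa\cB$.
\end{proof}

\section{Appendix: Inequalities}

Both lemmas are forms of well known inequalities; compare \cite{LS,K} for the first and \cite{Kl} for the second.

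\begin{Lemma}\label{lem:Hardy}
Let $\psi$ be $C^1$, with $\psi$ and $\la x\ra D\psi$ in $L^2(\Sigma_t)$. Then, in $L^2(\Sigma_t)$,
\[
\|\tp r^{-1}\psi\|\les\|\tm r^{-1}D_r(r\psi)\|,\qquad \|\tm^{s-1}\psi\|\les\|\tm^sr^{-1}D_r(r\psi)\| .
\]
\end{Lemma}
\begin{proof}
For an increasing function $p(r)$, integration by parts and Cauchy-Schwarz give
\[
\int p'\,|r\psi|^2\,dr\,d\omega\le4\int\frac{p^2}{p'}\,|D_r(r\psi)|^2\,dr\,d\omega,
\]
provided the boundary terms vanish. For the first inequality take $p=(r^2-t^2-1)/r$, so that $p'\approx\tp^2r^{-2}$ and $|p|\les\tp\tm r^{-1}$. For the second take $p=\int_t^r\tm^{2s-2}\,dr$, so that $|p|\les\tm^{2s-1}$. In both cases the boundary term is $O(r)$ at the origin. It tends to zero along a sequence $r\to\infty$, because $\psi\in L^2$.
\end{proof}

\begin{Lemma}\label{lem:KS}
Let $0\le f_0\le f_1\le f_2$ be continuous. Suppose that for $j=0,1$ the function $f_j$ is locally Lipschitz and $|Zf_j|\les f_{j+1}$ for all $Z\in\cZ$. Then for any weight $\mathsf w$,
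\[
\sup_{\Sigma_t}\mathsf w\,\tp\tm^{1/2}f_0\les\|\mathsf wf_2\|_{L^2(\Sigma_t)} .
\]
\end{Lemma}
\begin{proof}
Fix $x_0\in\Sigma_t$. If $|x_0|\le\tb/2$, take the ball of radius $\tb/4$ about $x_0$ and rescale it to the unit ball. Otherwise take the shell $|r-|x_0||\le\tm(x_0)/8$ and rescale it to $[-1,1]\times\mathbb S^2$. In both cases the weights are comparable to their values at $x_0$, and the region has volume $\approx\tp^2\tm$. By \eqref{frame}, the rescaled gradient of $f_j$ is $\les f_{j+1}$. On the rescaled region, Sobolev's inequalities give
\[
\|f_0\|_{L^\infty}\les\|f_0\|_{W^{1,6}}\les\|f_1\|_{L^6}\les\|f_1\|_{W^{1,2}}\les\|f_2\|_{L^2}.
\]
Scaling back proves the lemma.
\end{proof}

\end{document}
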